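\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lk}{\operatorname{lk}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Multiplicity mod 2 is not a metric invariant of real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real counterpart of Zariski's multiplicity problem asks whether ambient bi-Lipschitz homeomorphisms preserve the parity of the multiplicity of a real analytic hypersurface germ. We show that they do not. Two algebraic hypersurfaces of $\R^6$ with isolated singularities, one of odd and one of even multiplicity, can correspond under a semialgebraic bi-Lipschitz homeomorphism, and there are conical examples in $\R^n$ for every $n\geq 6$. We also prove that the parity is a blow-spherical invariant when the odd part of the tangent link has finitely many singular points. In the examples in $\R^6$ it is singular along one circle.
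\end{abstract}
\maketitle

\section{Introduction}

Zariski asked whether the embedded topology of a complex hypersurface germ determines its multiplicity \cite{Za}. A negative answer has recently been announced \cite{OA}. The bi-Lipschitz version of the question has a positive answer in $\C^3$ and $\C^4$ \cite{FS,Sa2}, and a negative one in higher codimension \cite{BFSV}. Over the reals only the parity of the multiplicity can be a metric invariant, since the curve $y^3=x^4$ is the graph of a $C^1$ function. The invariance of this parity is the real metric Zariski problem. It holds for curves \cite{Ri,FKP}. Valette \cite{Va} studied it for hypersurfaces under semialgebraic bi-Lipschitz homeomorphisms, and proved it in $\R^3$ and when the tangent cone has an isolated singularity. Sampaio \cite{Sa1} extended the result in $\R^3$ to blow-spherical homeomorphisms. For subanalytic bi-Lipschitz homeomorphisms which are also arc-analytic, the invariance is the conjecture of Fukui, Kurdyka and Paunescu \cite{FKP}, proved in \cite{Va} for hypersurfaces and in \cite{FJS} in general. To our knowledge, the problem for general hypersurfaces has remained open.

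We answer it in the negative. For every $n\geq6$ there are two hypersurface cones of $\R^n$, with multiplicities of opposite parity, which correspond under a semialgebraic bi-Lipschitz homeomorphism of $\R^n$ (Theorem \ref{thm:cones}). In $\R^6$ there are also such examples with isolated singularities (Theorem \ref{thm:isolated}).

Our point of view is that of Birbrair, Fernandes and Grandjean \cite{BFG}. They replace a germ by its spherical modification, count the sheets lying over each simple direction of the tangent link, and confine the remaining directions to a horn-shaped thin zone. The directions with an odd number of sheets form Valette's odd part of the tangent link. It divides the sphere into two sides, and the antipodal map exchanges the sides exactly when the multiplicity is odd. So the question is whether one such division can carry two free involutions, one exchanging the sides and one preserving them.

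The answer depends on the singular locus of the odd part. If this locus is finite, linking numbers show that the two involutions cannot coexist, and the parity is invariant (Theorem \ref{thm:finite}). This extends the results of Valette and Sampaio on isolated singularities of the tangent cone and on $\R^3$. If the locus is a circle in $S^5$, they can coexist. We construct an odd and an even model which agree near the circle after a twist. Away from the circle both models are five-dimensional analogues of Heegaard splittings, so they become isotopic after stabilization, and the stabilizations can be made in antipodal pairs. A spherical modification along the circle then turns the smooth models into algebraic ones.

The last section removes the singularities of the two cones away from the origin. This creates a thin zone around a plane. The obvious smoothings give horns whose exponents remember the parity of the degree, and the point is to choose smoothings for which the exponents agree.

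The degrees of our examples are not explicit, and we do not decide the problem in $\R^4$ and $\R^5$.

\section{Finite Singular Locus Case}

Let $n\geq3$, let $S$ be the unit sphere of $\R^n$ and put $m=n-1$. Homology has coefficients in $\Z/2$. The \emph{spherical modification} of $\R^n$ is $S\times[0,\infty)$, with the map $(y,r)\mapsto ry$. The closure of the preimage of $X\setminus\{0\}$ meets the boundary $S$ in the \emph{tangent link} of the germ $X$.

\begin{definition}
Two germs $X,Y\subset(\R^n,0)$ are \emph{ambient blow-spherically equivalent} if some homeomorphism germ of $(\R^n,0)$ maps $X$ onto $Y$ and lifts to a homeomorphism of the spherical modification.
\end{definition}

Subanalytic bi-Lipschitz homeomorphisms have such a lift \cite{BFG,Sa1}.

A \emph{hypersurface} is a real analytic germ $X$ of dimension $n-1$. Its multiplicity $\mult X$ is that of its complexification. An \emph{equation} of $X$ is an analytic function $f$ such that $X=f^{-1}(0)$ and $df\neq0$ on $X$ outside a set of dimension at most $n-2$. Every hypersurface has one: multiply reduced equations of the components of dimension $n-1$ by a sum of squares defining the other components. The factors of $f$ which change sign occur once, and they define the top-dimensional part of the complexification. The other factors have constant sign, hence even order. Therefore
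\[
\mult X\equiv\ord_0f\pmod 2 .
\]

\noindent{\bf Notation.} Let $f_d$ be the initial form of $f$. Let $A$ and $B$ be the closures of $S\cap\{f_d>0\}$ and $S\cap\{f_d<0\}$. We call them the \emph{sides}, and we call $Z=A\cap B$ the \emph{odd part} of the tangent link. We put $U_+=S\setminus B$ and $U_-=S\setminus A$. The antipodal map preserves the sides if $d$ is even and exchanges them if $d$ is odd.

\begin{proposition}\label{prop:sides}
An ambient blow-spherical equivalence $\varphi$ between hypersurfaces $X$ and $Y$ induces a homeomorphism of $S$ taking the sides of $X$ to the sides of $Y$.
\end{proposition}

\begin{proof}
Let $f,g$ be equations, with initial forms $f_d,g_e$. Outside a closed set of topological dimension at most $n-2$, both $f$ and $g\circ\varphi$ change sign across $X$. Such a set does not disconnect a ball, so the product of their signs is constant off $X$. We may take it to be $+1$. The function $r^{-d}f$ extends continuously to the spherical modification, with boundary value $f_d$, and likewise for $g$. So, if $\varphi_0$ is the boundary map, $f_d$ and $g_e\circ\varphi_0$ have the same sign on the dense open set where neither vanishes. Now take closures.
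\end{proof}

\begin{theorem}\label{thm:finite}
Let $X$ and $Y$ be ambient blow-spherically equivalent hypersurfaces. If the odd part of the tangent link of $X$ is a smooth hypersurface of $S$ outside a finite set, then $\mult X\equiv\mult Y\pmod 2$.
\end{theorem}

We first record a parity property of the antipodal map $\tau$, of a kind familiar from the theory of involutions (compare \cite[Chapter VII]{Bre}).

\begin{lemma}\label{lem:join}
Let $C$ be a continuous map from a closed manifold of dimension $k\geq1$ to $S$.

1) If $m=2k+1$ and the images of $C$ and $\tau C$ are disjoint, then $\lk(C,\tau C)=0$.

2) If $m=2k$ and the images meet inside a finite set $\Sigma_1\sqcup\tau\Sigma_1$, then the local intersection numbers of $C$ and $\tau C$ at the points of $\Sigma_1$ have sum zero.
\end{lemma}

\begin{proof}
Let $J$ be the join of the manifold with itself. Map it to $\R^n$ by $(a,b,t)\mapsto tC(a)+(1-t)C(b)$. This map is invariant under the involution $(a,b,t)\mapsto(b,a,1-t)$, whose fixed set has codimension $k+1\geq2$. The quotient $J'$ is thus a mod 2 cycle of dimension $2k+1$.

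In case 1, the linking number is the class of $J$ in $H_m(\R^n\setminus0)$. It is twice the class of $J'$, so it vanishes. In case 2, the map $J'\to\R^n$ vanishes only where $t=1/2$ and $C(a)=-C(b)$. Its local degrees there are the intersection numbers in question, and their sum is zero because $J'$ is a compact cycle of dimension $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that the parities differ. By Proposition \ref{prop:sides} we get one pair of sides $A,B$ with two free involutions. One is the antipodal map $\tau$, and exchanges the sides. The other, $\sigma$, preserves them. It is conjugate to the antipodal map by a homeomorphism which takes $A$ and $B$ to semialgebraic sets. Let $\Sigma$ be the set of points of $Z$ near which $A$ is not a topological half-space in $S$. It is finite and invariant under $\sigma$ and $\tau$.

Put $\gamma=\sigma\tau$. Replacing $\sigma$ by $\gamma^i\sigma\gamma^{-i}$ replaces $\gamma$ by $\gamma^{2i+1}$. So we may assume that each point of $\Sigma$ is fixed by $\gamma$ or has even period. Let $\Sigma_0$ be the set of fixed points of $\gamma$ in $\Sigma$. There $\sigma=\tau$, and we write $\Sigma_0=\Sigma_1\sqcup\sigma\Sigma_1$.

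Every element of $\langle\sigma,\tau\rangle$ outside $\langle\gamma\rangle$ is conjugate to $\sigma$ or $\tau$, so it has no fixed point. Hence the stabilizer of a point of $\Sigma\setminus\Sigma_0$ consists of even powers of $\gamma$, which preserve the sides. We can therefore fix signs on $\Sigma\setminus\Sigma_0$ which are preserved by $\sigma$ and reversed by $\tau$. For each extension $\epsilon:\Sigma\to\{+,-\}$ of these signs, put
\[
P_\epsilon=U_+\cup\epsilon^{-1}(+),\qquad N_\epsilon=U_-\cup\epsilon^{-1}(-).
\]
Since $Z\setminus\Sigma$ is locally flat, the inclusion $N_\epsilon\subset S\setminus P_\epsilon$ is an isomorphism in homology. By Alexander duality, linking is a perfect pairing between $\tilde H_i(P_\epsilon)$ and $\tilde H_{m-1-i}(N_\epsilon)$.

For $p\in\Sigma$ put $V^\pm_{p,i}=H_i(U_\pm\cup\{p\},U_\pm)$. The intersection number at $p$ pairs $V^+_{p,i}$ perfectly with $V^-_{p,m-i}$. This is a topological statement, so it can be checked on the odd part of $X$. There it is Alexander duality in a small sphere about $p$.

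\medskip
\noindent{\bf Claim 1.} {\it The number $m=2k$ is even, and $V=\bigoplus_{p\in\Sigma_1}V^+_{p,k}$ has odd dimension.}

\begin{proof}[Proof of Claim 1]
If $\epsilon=+$ on $\Sigma_0$, then $\sigma$ acts freely on $P_\epsilon$, so $\chi(P_\epsilon)$ is even.

If $\epsilon=+$ on $\Sigma_1$ and $\epsilon=-$ on $\sigma\Sigma_1$, then $\tau P_\epsilon=N_\epsilon$. The form $\lk(x,\tau y)$ on $\tilde H_*(P_\epsilon)$ is nondegenerate and pairs the degrees $i$ and $m-1-i$. In the middle degree, if there is one, it is alternating by Lemma \ref{lem:join}, since mod 2 classes are represented by manifolds. So the total reduced Betti number is even, and $\chi(P_\epsilon)$ is odd.

Comparing the two choices, we see that $\bigoplus_{p\in\Sigma_1}\bigoplus_iV^+_{p,i}$ has odd dimension. The map $\gamma$ fixes each $p\in\Sigma_1$ and exchanges the sides, so $\dim V^+_{p,i}=\dim V^+_{p,m-i}$. The claim follows.
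\end{proof}

Let $P_1,N_0$ be the sets obtained for $\epsilon=+$ on $\Sigma_0$, and $P_0,N_1$ those obtained for $\epsilon=-$ on $\Sigma_0$. We identify $V\oplus V$ with $H_k(P_1,P_0)$ by $(x,y)\mapsto x+\sigma y$. Let $\Lambda\subset V\oplus V$ be the image of $H_k(P_1)$. Define a nondegenerate bilinear form on $V$ by the intersection number $\beta(x,y)=x\cdot\tau\sigma y$.

\medskip
\noindent{\bf Claim 2.} {\it We have $\dim\Lambda=\dim V$. If $(x,y)\in\Lambda$, then $(y,x)\in\Lambda$ and $\beta(x,y)=0$.}

\begin{proof}[Proof of Claim 2]
For $C\in H_k(P_1)$ and $c\in H_k(N_1,N_0)$ we have $C\cdot c=\lk(C,\partial c)$. So $c$ annihilates $\Lambda$ if and only if $\partial c=0$. The annihilator of $\Lambda$ is thus the image of $H_k(N_1)$, which is $\tau\Lambda$. This gives the dimension. The symmetry holds because $\sigma P_1=P_1$. Finally, a cycle $C$ in $P_1$ meets $\tau C$ only in $\Sigma_0$, so part 2 of Lemma \ref{lem:join} gives $\beta(x,y)=0$.
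\end{proof}

Let $D$ be the first projection of $\Lambda$, and let $K=\{x:(x,0)\in\Lambda\}\subset D$. Then $\dim D+\dim K=\dim V$, so $D/K$ has odd dimension. By its symmetry, $\Lambda$ induces the graph of an involution $\theta$ of $D/K$. Adding elements of $K\oplus0$ and $0\oplus K$ to elements of $\Lambda$ shows that $\beta(K,D)=\beta(D,K)=0$. By dimensions, $K$ is the whole annihilator of $D$, so $\beta$ is nondegenerate on $D/K$. Then $\beta(x,\theta y)$ is a nondegenerate alternating form on a space of odd dimension, which is impossible.
\end{proof}

\section{Conical Case}

\begin{theorem}\label{thm:cones}
For every $n\geq6$ there are two algebraic hypersurface cones in $\R^n$, one of odd and one of even multiplicity, and a semialgebraic bi-Lipschitz homeomorphism of $(\R^n,0)$ which maps one onto the other.
\end{theorem}

The main tool is a five-dimensional form of the Reidemeister--Singer theorem. We derive it from Cerf theory, as is done in dimension three in \cite{La}.

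Let $W$ be a compact connected $5$-manifold with corners, with
\[
\partial W=\partial_-\cup(Y\times[-T,T])\cup\partial_+ .
\]
Near $\partial W$ fix a submersion to $[-T,T]$ which equals $\pm T$ exactly on $\partial_\pm$ and is the second projection on $Y\times[-T,T]$. A \emph{splitting function} is a Morse function $W\to[-T,T]$ extending it, which is negative at the critical points of index $\leq2$ and positive at those of index $\geq3$. Such functions exist by the rearrangement theorem \cite[\S4]{Mi}. The zero set of a splitting function is called a \emph{splitting}. It is connected, because $W$ is obtained from a neighborhood of it by attaching handles of index $\geq3$ on both sides.

A \emph{stabilization} changes a splitting, near one of its points, by the birth
\begin{equation}\label{eq:birth}
x_0^3-tx_0-|x'|^2+|x''|^2,\qquad x',x''\in\R^2,
\end{equation}
as $t$ passes from negative to positive values. It adds one negative critical point and one positive one. The model is invariant under a reflection of $x'$, and it changes sign under $(x_0,x',x'')\mapsto(-x_0,x'',x')$. By the disc theorem, the result is therefore independent, up to isotopy, of the point, the chart and the labelling of the two sides. All isotopies are the identity near $\partial W$.

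\begin{proposition}\label{prop:RS}
Any two splittings of $W$ become isotopic after finitely many stabilizations of each.
\end{proposition}

\begin{proof}
Join the two functions by a generic path $h_t$, with a generic path of gradient-like vector fields $\xi_t$, both constant near $\partial W$ (\cite{Ce}, \cite[Chapter I]{HW}). Then $h_t$ is a Morse function except at finitely many times, when it has one birth or death point of indices $(i,i+1)$. Call such a point low, middle or high according as $i<2$, $i=2$ or $i>2$. Call a Morse point low if its index is $\leq2$, and high otherwise.

In a level set, of dimension $4$, the ascending manifold of a high point and the descending manifold of a low point have dimension at most $1$. Those of a middle point have dimension $2$, and occur at isolated times. By general position, no trajectory ever goes up from a high point to a low or middle point, or from a middle point to a low one.

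Fix $t_0$. By the rearrangement lemma (\cite[\S4]{Mi}, \cite{Ce}) there is a function $c$, constant near each critical point and zero near $\partial W$, with the following properties. The field $\xi_{t_0}$ is gradient-like for $h_{t_0}+c$, and this function is negative at low points, zero at a middle point and positive at high points. The same $c$ works for $t$ near $t_0$. At a middle point we let the constant depend on $t$, so that the path has the normal form \eqref{eq:birth} or its reverse. At $t_0=0,1$ we take $c=0$.

These conditions are convex, so a partition of unity in $t$ gives a global path. Along it $0$ is a regular value, except at the middle births and deaths. Hence the two splittings are related by isotopies, stabilizations and their inverses. Since stabilization is well defined on isotopy classes, they have a common stabilization.
\end{proof}

\noindent{\bf Notation.} Let $S^3$ be the unit sphere of $\C^2$, with coordinates $v=(v_1,v_2)$, and put $q(v)=\Re(v_1v_2)$. Zero is a regular value of $q$ on $S^3$. Let $M=\C\times S^3$. Functions on $M$ are called odd or even with respect to the free involution $(w,v)\mapsto(-w,-v)$.

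\begin{proposition}\label{prop:models}
There are an odd smooth function $h$ and an even smooth function $h'$ on $M$, both with $0$ as a regular value, and a diffeomorphism $\varphi$ of $M$, such that $h'\circ\varphi/h$ is smooth and positive. For large $|w|$ they are given by
\[
h=\Re(wv_1v_2),\qquad h'=|w|\,q(v),\qquad\varphi(w,v)=\big(w,L(w/|w|)^{-1}v\big),
\]
where $L$ is a smooth loop in $SO(4)$.
\end{proposition}

\begin{proof}
For $|\zeta|=1$ let $L_1(\zeta)v=(\bar\zeta v_1,v_2)$. Let $L_2(\zeta)$ be the rotation by $\arg\zeta$ of the plane $v_2=\bar v_1$, extended by the identity on the orthogonal plane $v_2=-\bar v_1$. These are the two eigenspaces of $q$, so $L_2$ preserves $q$. Each of the two loops generates $\pi_1(SO(4))=\Z/2$, so $L=L_1L_2$ is null-homotopic. We extend it smoothly to $\C$, with $L(w)=L(w/|w|)$ for $|w|\geq1$. The diffeomorphism $\Phi(w,v)=(w,L(w)v)$ then pulls back $\Re(wv_1v_2)$ to $h_\infty=|w|q(v)$ for $|w|\geq1$.

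Let $R$ be large, and let $\chi$ be a cut-off function equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$, with $|\chi'|\leq2/R$. Consider the odd function
\[
h_0=\Re(wv_1v_2)+\chi(|w|)\Re(v_1+v_2).
\]

\noindent{\bf Claim.} {\it The function $h_0$ has exactly four critical points. Two have index $2$ and value $-1$, and two have index $3$ and value $1$.}

\begin{proof}[Proof of the Claim]
Let $|w|\geq R$. If $|v_1v_2|\geq1/4$, the derivative in $w$ does not vanish. If $|v_1v_2|\leq1/4$, the derivative in $v$ has norm at least $c|w|-2$ for some fixed $c>0$. So there is no critical point with $|w|\geq R$.

For $|w|<R$, a critical point satisfies $v_1v_2=0$, say $v_2=0$. Use the coordinates $\theta=\arg v_1$, $w'=we^{i\theta}+1$ and $v_2$. Up to terms of order $3$ in $(w',v_2)$,
\[
h_0=\cos\theta+\Re(w'v_2)-\tfrac12|v_2|^2\cos\theta .
\]
The critical points are given by $w'=0$ and $\theta=0,\pi$. The quadratic form in $(w',v_2)$ is nondegenerate and has an isotropic plane, so its signature is $(2,2)$. The case $v_1=0$ is symmetric.
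\end{proof}

The function $h_1=h_0\circ\Phi$ equals $h_\infty$ for $|w|\geq2R$. In this region consider the vector field
\[
\xi=\frac{q\,|w|\,\partial_{|w|}+\nabla q}{|w|\,(q^2+|\nabla q|^2)} .
\]
We have $\xi h_\infty=1$, and the derivative of $|w|$ along $\xi$ is bounded and has the sign of $h_\infty$. Choose $T$ larger than the maximum of $|h_1|$ on $\{|w|\leq3R\}$. Let $O$ be the set swept out in the time interval $[-T,T]$ by the trajectories starting from $\{h_\infty=0,\ |w|>3R\}$. It lies in $\{|w|>3R\}$, and it contains all points with $|h_\infty|\leq T$ and $|w|$ large. So $W=\{|h_1|\leq T\}\setminus O$ is a compact connected manifold with corners of the type considered above. By the Claim, $h_1$ is a splitting function on $W$.

The function $h_\infty$ is even and $\xi$ is invariant, so the involution acts freely on $W$. Choose a splitting function on the quotient which agrees with $h_\infty$ near the boundary. Lift it to $W$ and extend it by $h_\infty$. This gives an even function $h_2$ on $M$.

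By Proposition \ref{prop:RS}, the zero sets of $h_1$ and $h_2$ become isotopic after $i$ and $j$ stabilizations respectively. The parity of the number of negative critical points of a splitting function is an isotopy invariant, since it is that of the Euler characteristic of the negative side relative to $\partial_-$. This number is $2$ for $h_1$, and it is even for $h_2$. Hence $i\equiv j\pmod2$. After one more stabilization of both, if necessary, $i$ and $j$ are even.

We now perform the stabilizations on $h_0$ and on $h_2$ in antipodal pairs of disjoint small balls. The resulting hypersurfaces are invariant under the involution, which exchanges the sides of the first and preserves the sides of the second. Averaging gives an odd defining function $h$ and an even one $h'$, equal to $h_0$ and $h_2$ outside a compact set. Let $\varphi$ be $\Phi^{-1}$ followed by the end of the isotopy.
\end{proof}

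We pass from $M$ to the sphere through a spherical modification along a circle. Write $\R^6=\C\times\C^2$, with coordinates $(z,u)$, and put
\[
H=\{(z,\rho)\in\C\times\R:\ |z|^2+\rho^2=1,\ \rho\geq0\},\qquad\tilde S=H\times S^3 .
\]
The map $\pi(z,\rho,v)=(z,\rho v)$ from $\tilde S$ to $S^5$ collapses the boundary onto the circle $u=0$. The interior of $\tilde S$ is identified with $M$ by $w=z/\rho$. The coordinate $\zeta=z/(1+\rho)$ identifies $H$ with the closed unit disc. We call a diffeomorphism of $\tilde S$ \emph{fibred} if it preserves $\zeta$ on the boundary.

\begin{lemma}\label{lem:descent}
If $\tilde\Psi$ is a smooth fibred diffeomorphism, then $\Psi(r\pi(y))=r\pi(\tilde\Psi(y))$ defines a bi-Lipschitz homeomorphism of $\R^6$.
\end{lemma}

\begin{proof}
The difference $\pi\circ\tilde\Psi-\pi$ vanishes on the boundary, so it equals $\rho E$ with $E$ smooth. Thus $\Psi(x)=x+|u|E(y)$, where $x=(z,u)=r\pi(y)$. The derivative of $y$ with respect to $x$ is $O(1/|u|)$. So $\Psi$ is continuous and has bounded derivative off the plane $u=0$. The same holds for its inverse.
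\end{proof}

We shall move points along vector fields of the form
\begin{equation}\label{eq:eta}
\eta=\big((1-|\zeta|^2)\eta_1,\ \eta_2\big),\qquad\eta_2\perp v .
\end{equation}
Here Nash means analytic and semialgebraic. When $\eta_1,\eta_2$ are Nash, we replace the flow of $\eta$ by the Nash maps
\[
\Theta_b(\zeta,v)=\Big(\zeta+b(1-|\zeta|^2)\eta_1,\ \frac{v+b\eta_2}{|v+b\eta_2|}\Big).
\]
For small $b$ these are fibred diffeomorphisms, and $\rho\circ\Theta_b/\rho$ is a positive Nash function.

\begin{proposition}\label{prop:algebraic}
There are homogeneous polynomials $f,g$ on $\R^6$, of odd degree $d$ and even degree $e$, with the following properties.

1) We have $f\circ\pi=\rho^2\tilde f$ and $g\circ\pi=\rho^2\tilde g$, with $\tilde f,\tilde g$ polynomial. Zero is a regular value of $\tilde f$ and $\tilde g$, both on $\tilde S$ and on each boundary sphere $\{\zeta\}\times S^3$, and it is attained on each such sphere.

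2) There are a fibred Nash diffeomorphism $\tilde\Psi$ and a positive Nash function $\mu$ with $\tilde g\circ\tilde\Psi=\mu\tilde f$.
\end{proposition}

\begin{proof}
Take $h,h',\varphi$ from Proposition \ref{prop:models}. Near the boundary, $\tilde f_0=\rho h$ and $\tilde g_0=\rho h'$ equal $\Re(zv_1v_2)$ and $|z|q(v)$. So they are smooth on $\tilde S$, and they have the regularity properties in 1. The map $\varphi$ extends to a fibred diffeomorphism, and $\tilde g_0\circ\varphi=\lambda\tilde f_0$ with $\lambda$ smooth and positive.

In real coordinates on $\C^2$ we can write $\tilde f_0=\sum(a_{jl}\circ\pi)\,v^jv^l$, with $a_{jl}$ smooth and odd on $S^5$. This is clear near the boundary. Elsewhere we use $\sum(v^j)^2=1$, and we patch with a cut-off function of $\rho$. Approximate the $a_{jl}$ in the $C^2$ norm by odd polynomials $a'_{jl}$, made homogeneous of a common degree by powers of $|x|^2$. Put $f=\sum a'_{jl}u^ju^l$. Define $g$ in the same way with even polynomials. Then $\tilde f,\tilde g$ are $C^2$-close to $\tilde f_0,\tilde g_0$, and 1 holds.

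The first component of $\varphi$ has the form $\zeta+(1-|\zeta|^2)k$, with $k$ smooth. Approximate $k$ and the second component by polynomials, and normalize the latter. This gives a fibred Nash diffeomorphism $\varphi'$ which is $C^2$-close to $\varphi$. Approximate $\lambda$ by a polynomial $\lambda'$. The Nash functions $p=\tilde g\circ\varphi'$ and $p'=\lambda'\tilde f$ are then as $C^2$-close as we wish to $p_0=\lambda\tilde f_0$.

Since $0$ is a regular value of $p_0$ on the boundary spheres, there is a Nash field $\eta$ of the form \eqref{eq:eta} with $\eta p_0>0$ on $\{p_0=0\}$. Choose $K$ with $\eta p_0+Kp_0^2>0$ on $\tilde S$, and consider the equation
\begin{equation}\label{eq:push}
p(\Theta_b(y))=\big(1-Kb\,p'(y)\big)\,p'(y).
\end{equation}
When $p=p'=p_0$ it has the solution $b=0$, and there the $b$-derivative of the difference of its two sides is $\eta p_0+Kp_0^2$. By the implicit function theorem, for close enough approximations it has a unique small solution $b(y)$. This solution is Nash and $C^1$-small. We take $\tilde\Psi(y)=\varphi'(\Theta_{b(y)}(y))$ and $\mu=(1-Kbp')\lambda'$.
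\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
By part 1 of Proposition \ref{prop:algebraic}, the zero sets of $f$ and $g$ are the cones over $\pi(\{\tilde f=0\})$ and $\pi(\{\tilde g=0\})$. Off the plane $u=0$, the differentials of $f$ and $g$ do not vanish on these cones. So $f$ and $g$ are equations, and the multiplicities have the parities of $d$ and $e$. By part 2 and Lemma \ref{lem:descent}, the semialgebraic bi-Lipschitz map $\Psi$ takes the first cone onto the second. For $n>6$, take products with $\R^{n-6}$.
\end{proof}

\begin{remark}
In $\R^6$ the odd parts of the two tangent links are singular exactly along the circle $u=0$. So in Theorem \ref{thm:finite} a finite singular locus cannot be replaced by a one-dimensional one.
\end{remark}

\section{Isolated Singularity Case}

\begin{theorem}\label{thm:isolated}
There are polynomials $F,G$ on $\R^6$, with isolated critical points at $0$, whose zero sets are hypersurfaces of odd and even multiplicity respectively, and a semialgebraic bi-Lipschitz homeomorphism germ of $(\R^6,0)$ which maps $F^{-1}(0)$ onto $G^{-1}(0)$.
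\end{theorem}

\begin{proof}
With $f,g$ as in Proposition \ref{prop:algebraic}, put
\[
F=f-|x|^{d+1},\qquad G=|u|^2g-|x|^{e+4}.
\]
These are polynomials, of orders $d$ and $e+2$. Euler's identity shows that $0$ is the only critical point on each zero set, so it is an isolated critical point. Thus $F$ and $G$ are equations, and the multiplicities are odd and even.

Write $x=r\pi(y)$ and $\kappa=r/\rho^2$. Away from the origin, the zero sets miss the plane $u=0$ and are given by $\tilde f=\kappa$ and $\tilde g=\kappa^2$. The region where $\kappa$ is bounded below is a horn $|u|\leq Cr^{3/2}$ around this plane. It is the thin zone of both germs.

The map $\Psi$ preserves $r$, and $\rho\circ\tilde\Psi/\rho$ is a positive Nash function. So $\Psi$ pulls back $G^{-1}(0)$ to $\{\tilde f=\nu\kappa^2\}$, with $\nu$ a positive Nash function on $\tilde S$. It remains to join this set to $F^{-1}(0)$ through the zero sets of
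\[
p_t(y,\kappa)=\tilde f(y)-(1-t)\kappa-t\nu(y)\kappa^2,\qquad0\leq t\leq1 .
\]
We regard $p_t$ as a function on $\tilde S\times[0,\infty)$, where $r=\kappa\rho^2$. There is a $\kappa_0$ such that all these zero sets lie in $\{\kappa\leq\kappa_0\}$. A field $\eta$ of the form \eqref{eq:eta} has the lift $\hat\eta=\eta-2\kappa\,(\eta\rho/\rho)\,\partial_\kappa$, which preserves $r$.

\medskip
\noindent{\bf Claim.} {\it There are a Nash field $\eta$ of the form \eqref{eq:eta} and $r_0>0$ such that $\hat\eta p_t>0$ on $\{p_t=0,\ r\leq r_0\}$ for all $t$.}

\begin{proof}[Proof of the Claim]
By compactness and approximation, it is enough to find a smooth field with this property on $\{r=0\}=\{\kappa=0\}\cup\{\rho=0\}$. Near the boundary of $\tilde S$ take
\[
\eta=\nabla_v\tilde f+K_1\tilde f\,\rho\,\partial_\rho ,
\]
and patch this with $\nabla\tilde f$ in the interior. Where $\kappa=0$ and $p_t=0$, we have $\tilde f=0$ and $\hat\eta p_t=\eta\tilde f>0$. Where $\rho=0$ and $p_t=0$, we have $\tilde f\geq t\nu\kappa^2\geq0$ and $-\kappa\partial_\kappa p_t\geq\tilde f$. Hence
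\[
\hat\eta p_t\geq|\nabla_v\tilde f|^2-C\tilde f\,|\nabla_v\tilde f|+2K_1\tilde f^2 ,
\]
with $C$ depending only on $\nu$. This is positive for large $K_1$, because $\tilde f$ and $\nabla_v\tilde f$ have no common zero on the boundary.
\end{proof}

Let $Q$ be the compact set $\{\kappa\leq\kappa_0+2,\ r\leq r_0\}$. Choose $K$ with $\hat\eta p_t+Kp_t^2>0$ on $Q$ for all $t$. Let $\hat\Theta_b$ be the Nash lift of $\Theta_b$ which preserves $r$. As in \eqref{eq:push}, when $|t'-t|$ is small the equation
\[
p_{t'}\circ\hat\Theta_b=(1-Kb\,p_t)\,p_t
\]
has a Nash solution $b(y,\kappa)$ on $Q$. Its $C^1$ norm is $O(|t'-t|)$, uniformly in $t$. Multiply $b$ by a semialgebraic $C^1$ function of $\kappa$, equal to $1$ for $\kappa\leq\kappa_0+1$ and to $0$ for $\kappa\geq\kappa_0+2$. Consider the semialgebraic map
\[
r\pi(y)\longmapsto r\pi\big(\Theta_{b(y,\kappa)}(y)\big),\qquad r\leq r_0 .
\]
It has the form $x+|u|\,b\,E(y,b)$, with $E$ smooth. The derivatives of $y$ and $\kappa$ with respect to $x$ are $O(1/|u|)$ on $Q$. So the map differs from the identity by a map with Lipschitz constant $O(|t'-t|)$. It preserves $r$, and is therefore a bi-Lipschitz homeomorphism of the ball.

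It takes $\{p_t=0\}$ onto $\{p_{t'}=0\}$. Where $\kappa\leq\kappa_0+1$ this follows from the equation for $b$. Elsewhere both a point and its image have $\kappa>\kappa_0$, so they lie on neither set. Composing finitely many such maps, from $t=0$ to $t=1$, and then $\Psi$, we obtain the required homeomorphism.
\end{proof}

\begin{remark}
The factor $|u|^2$ in $G$ does not change the odd part of the tangent link. Its role is to adjust the thin zone. The smoothing $g-|x|^{2N}$ has a horn of exponent $N-e/2+1$, which is an integer, while the exponent for $f-|x|^{2N}$ is never an integer.
\end{remark}

\begin{remark}
The homeomorphisms of Theorems \ref{thm:cones} and \ref{thm:isolated} are blow-spherical, so the parity of the multiplicity is not a blow-spherical invariant of hypersurfaces either. They also show that arc-analyticity cannot be dropped from the theorem of \cite{FJS}, even for hypersurfaces with isolated singularities.
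\end{remark}

\end{document}
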